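\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\bR{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $\varepsilon$-regularity in dimension five]{A short proof of the one-scale $\varepsilon$-regularity criteria for the five dimensional stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cui's interior and boundary $\varepsilon$-regularity criteria for the stationary Navier--Stokes equations in dimension five. The two cases are treated together, using one scale invariant quantity that does not involve the pressure. The proof rests on a linear Caccioppoli inequality and compactness. A change in one step lowers the exponent in the smallness condition on the velocity from any number above $5/2$ to any number above $2$.
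\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the unit ball $B_1\subset\bR^5$ or the half ball $B_1^+=B_1\cap\{x_5>0\}$. We study suitable weak solutions of
\begin{equation}\label{NS}
u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \nabla\cdot u=0\qquad\text{in }\Omega,
\end{equation}
with velocity $u$, pressure $p$ and force $f$. In the half ball we also require
\begin{equation}\label{BC}
u=0\quad\text{on }B_1\cap\{x_5=0\}.
\end{equation}

For the three dimensional time-dependent equations, $\varepsilon$-regularity theory goes back to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}. Lin \cite{Lin} and Ladyzhenskaya and Seregin \cite{LS} gave proofs by compactness, and Albritton, Barker and Prange \cite{ABP} proved an $L^4$ criterion by weak-strong uniqueness. Wolf \cite{Wolf} removed the pressure from the smallness condition. The exponents in that condition were lowered by interpolation and absorption in \cite{GP,HWZ} and, at the boundary, in \cite{DW}.

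For \eqref{NS}, partial regularity is due to Struwe \cite{Str} in the interior and to Kang \cite{K} at the boundary. Jia and \v{S}ver\'ak \cite{JS} obtained an interior criterion in terms of $\|u\|_{L^3(B_1)}$. Cui \cite{Cui} showed that smallness of $\|u\|_{L^q}+\|f\|_{L^2}$ with $q>5/2$ suffices, in the interior and at the boundary. Li and Wang \cite{LW} proved $L^3$ criteria in dimension six. Recently Li and Yu \cite{LY} obtained an interior criterion in dimension five involving only the Dirichlet energy, by reducing it to a one-scale criterion for the velocity.

Our aim is a short proof of Cui's theorems. It has three steps. First, if $\|u\|_{L^q}+\|f\|_{L^2}\le1$, this quantity bounds the local $H^1$ norm of $u$ \emph{linearly} (Lemma \ref{lem:energy}). Second, because the bound is linear, small solutions divided by their size form a compact family whose limits solve the Stokes system. Hence the scale invariant form of $\|u\|_{L^q}+\|f\|_{L^2}$ contracts from one scale to the next (Lemma \ref{lem:decay}). Third, this decay and Chebyshev's inequality show that $u$ is integrable to a power greater than $5$, after which linear theory applies.

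The proof in \cite{Cui} follows the velocity, its gradient and two norms of the pressure through a coupled induction on scales. It then applies a Campanato argument, and does all of this separately in the interior and at the boundary. Here the pressure is estimated once, is never decomposed, and is not carried between scales. Apart from textbook results, we use only the local estimate \eqref{Kang} for the linear Stokes system, taken from a theorem of Kang that \cite{Cui} also uses.

The following are Theorems 1.1 and 1.2 of \cite{Cui}, with the regularity and the dependence of $\varepsilon$ made explicit.

\begin{theorem}\label{thm:int}
For each $q\in(5/2,10/3)$ there is $\varepsilon=\varepsilon(q)>0$ with the following property. If $(u,p)$ is a suitable weak solution of \eqref{NS} in $\Omega=B_1$ with $f\in L^q(\Omega)$, and
\begin{equation}\label{small}
\int_\Omega|u|^q\,dx+\int_\Omega|f|^2\,dx<\varepsilon,
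\end{equation}
then $u\in W^{2,q}(\Omega\cap B_{1/2})$. In particular, $u$ is H\"older continuous with exponent $2-5/q$ on the closure of $\Omega\cap B_{1/2}$.
\end{theorem}

\begin{theorem}\label{thm:bdry}
The same statement holds for $\Omega=B_1^+$ under the boundary condition \eqref{BC}.
\end{theorem}

It is left open in \cite{Cui} whether the exponent $5/2$ can be reached. For the smallness condition it can, and one may go lower.

\begin{theorem}\label{thm:low}
Let $2<\sigma\le5/2$. Theorems \ref{thm:int} and \ref{thm:bdry} remain true, with $\varepsilon=\varepsilon(\sigma)$, when $|u|^q$ is replaced by $|u|^\sigma$ in \eqref{small}.
\end{theorem}

Several ideas below come from earlier work. Lemma \ref{lem:energy} uses the interpolation and absorption of \cite{GP,HWZ,DW,Cui}. It sharpens \cite[Lemmas 3.3 and 4.3]{Cui}, where the energy is bounded by an unspecified power of $\varepsilon$. An interior Caccioppoli inequality without pressure, in terms of the $L^3$ norm, appears in \cite{LW}. Lemma \ref{lem:decay} follows the compactness method of \cite{Lin,LS}. The third step is a weak-type case of Adams' embedding \cite{Ad}, which we prove by the familiar comparison with local averages. For Theorem \ref{thm:low} we borrow the use of Sobolev's inequality on a well-chosen sphere; see \cite{Str,BS,AD}.

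Section 2 fixes notation and records the Stokes estimate. Theorems \ref{thm:int} and \ref{thm:bdry} are proved in Section 3. Section 4, which is not needed for them, proves Theorem \ref{thm:low}. The letter $N$ stands for constants that depend only on the Lebesgue exponents involved.

\section{Preliminaries}

We write $B(x,r)$ for open balls and $B_r=B(0,r)$. To treat the interior and the boundary together, we work in a domain
\[
D=\{x\in\bR^5:\ x_5>-a\},\qquad 0\le a\le\infty,
\]
and put $\Omega(x,r)=B(x,r)\cap D$ and $\Omega_r=\Omega(0,r)$. Thus $\Omega_1=B_1$ if $a=\infty$, and $\Omega_1=B_1^+$ if $a=0$. No constant will depend on $a$. In particular, even reflection across $\partial D$ extends a function in $W^{1,s}(\Omega_r)$ to $B_r$, at most doubling the $L^s$ norms of the function and its gradient. So the Sobolev and Sobolev--Poincar\'e inequalities hold on $\Omega_r$ uniformly in $a$.

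\begin{definition}
Let $f\in L^2(\Omega_1)$. A pair $(u,p)\in H^1(\Omega_1)\times L^1(\Omega_1)$ is a \emph{suitable weak solution} in $\Omega_1$ if it solves \eqref{NS} in distributions, $u$ has zero trace on $B_1\cap\partial D$, and
\begin{equation}\label{LEI}
2\int_{\Omega_1}|\nabla u|^2\psi\,dx\le\int_{\Omega_1}\big(|u|^2\Delta\psi+Hu\cdot\nabla\psi+2f\cdot u\,\psi\big)\,dx
\end{equation}
for all nonnegative $\psi\in C_c^\infty(B_1)$, where $H=|u|^2+2p$.
\end{definition}

This class contains the suitable weak solutions of \cite{Cui}. The local integrability of $Hu$ is automatic, as the proof of Lemma \ref{lem:energy} shows. We extend $u$ and $f$ by zero to $B_1$. Then $u\in H^1(B_1)$ and $\nabla\cdot u=0$ in $B_1$.

The only scale invariant quantity we need is
\[
\Phi(x,r)=r^{1-5/q}\|u\|_{L^q(B(x,r))}+r^{1/2}\|f\|_{L^2(B(x,r))}.
\]
If $x\in\overline D$ and $B(x,r)\subset B_1$, then
\begin{equation}\label{scaling}
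ru(x+r\,\cdot),\qquad r^2p(x+r\,\cdot),\qquad r^3f(x+r\,\cdot)
\end{equation}
form a suitable weak solution for the domain $(D-x)/r$, which is of the same type as $D$. Its value of $\Phi(0,\rho)$ is the original $\Phi(x,r\rho)$.

\begin{lemma}\label{lem:stokes}
Let $1<s<\infty$, $0<r<R$ and $g\in L^s(\Omega_R)$. Suppose that $v\in W^{1,s}(\Omega_R)$ vanishes on $B_R\cap\partial D$ and that, for some distribution $\pi$,
\[
-\Delta v+\nabla\pi=g,\qquad\nabla\cdot v=0\qquad\text{in }\Omega_R.
\]
Then $v\in W^{2,s}(\Omega_r)$ and
\[
\|\nabla^2v\|_{L^s(\Omega_r)}+\|\nabla\pi\|_{L^s(\Omega_r)}\le N\|g\|_{L^s(\Omega_R)}+N(R-r)^{-2}\|v\|_{L^s(\Omega_R)}.
\]
\end{lemma}

\begin{proof}
Since $\nabla\pi=g+\Delta v$, it is enough to bound $\nabla^2v$. When $\Omega_R=B_1^+$, \cite[Theorem 3.8]{K} gives $v\in W^{2,s}(B_{1/2}^+)$ and
\begin{equation}\label{Kang}
\|v\|_{W^{2,s}(B^+_{1/2})}\le N\|g\|_{L^s(B_1^+)}+N\|v\|_{L^1(B_1^+)}.
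\end{equation}
The same holds for full balls, because the Stokes volume potential of $g\mathbf 1_{B_1}$ obeys the Calder\'on--Zygmund estimate and differs from $v$ by a biharmonic function.

Let $\rho=(R-r)/8$ and $y\in\Omega_r$. If $B(y,2\rho)\subset D$, apply the rescaled estimate in this ball. Otherwise apply it in the half ball $\Omega(y^*,6\rho)$, where $y^*$ is the point of $\partial D$ nearest to $y$. In both cases
\[
\|\nabla^2v\|_{L^s(\Omega(y,\rho))}\le N\|g\|_{L^s(\Omega(y,8\rho))}+N\rho^{-2}\|v\|_{L^s(\Omega(y,8\rho))}.
\]
Now sum the $s$-th powers over a maximal $\rho$-separated set of points $y\in\Omega_r$.
\end{proof}

\section{Interior and boundary \texorpdfstring{$\varepsilon$}{epsilon}-regularity}

In this section $q\in(5/2,10/3)$ is fixed and $(u,p)$ is a suitable weak solution in $\Omega_1$. We begin with the linear Caccioppoli inequality.

\begin{lemma}\label{lem:energy}
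If $\Phi(0,1)\le1$, then $\|u\|_{H^1(B_{1/2})}\le N\Phi(0,1)$.
\end{lemma}

\begin{proof}
Put $\lambda=\Phi(0,1)$ and $X(r)=\lambda+\|\nabla u\|_{L^2(B_r)}$, and note that $\|u\|_{L^2(B_1)}\le N\lambda$. Given $r\in[1/2,1)$, let $d=(1-r)/4$ and $R=r+2d$.

Define $s\in(1,2)$ by $1/s=1/q+1/2$. By H\"older's inequality and $\lambda\le1$, the $L^s(B_R)$ norm of $|u||\nabla u|$ is at most $X(R)$. Lemma \ref{lem:stokes} with $g=f-u\cdot\nabla u$ therefore gives
\begin{equation}\label{gradH}
\|\nabla H\|_{L^s(\Omega_{r+d})}\le Nd^{-2}X(R).
\end{equation}
Let $\alpha=2-5/q\in(0,1)$, and define conjugate exponents $m'$ and $m$ by
\[
\frac1{m'}=\frac1s-\frac15,\qquad \frac1m=\frac7{10}-\frac1q=\frac\alpha2+\frac{3(1-\alpha)}{10}.
\]
Let $c$ be the mean of $H$ over $\Omega_{r+d}$. The Sobolev--Poincar\'e inequality for $H$, and interpolation between $L^2$ and $L^{10/3}\supset H^1$ for $u$, give
\[
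\|H-c\|_{L^{m'}(\Omega_{r+d})}\le Nd^{-2}X(R),\qquad \|u\|_{L^m(B_R)}\le N\lambda^\alpha X(R)^{1-\alpha}.
\]

In \eqref{LEI} take $\psi\in C_c^\infty(B_{r+d})$ with $0\le\psi\le1$, $\psi=1$ on $B_r$, and $|\nabla^j\psi|\le Nd^{-j}$ for $j=1,2$. Since $\int u\cdot\nabla\psi\,dx=0$, we may replace $H$ by $H-c$. The terms not containing $H$ are at most $Nd^{-2}\lambda^2$, and $\lambda\le X(R)$. Hence
\begin{equation}\label{sub}
X(r)^2\le Nd^{-3}\lambda^\alpha X(R)^{2-\alpha}.
\end{equation}
The number $M=\sup_{1/2\le r<1}(1-r)^{3/\alpha}X(r)$ is finite because $u\in H^1(B_1)$. Multiply \eqref{sub} by $(1-r)^{6/\alpha}$, use $1-r=4d=2(1-R)$, and take the supremum over $r$. This gives $M^2\le N\lambda^\alpha M^{2-\alpha}$, so $M\le N\lambda$.
\end{proof}

The next lemma transfers the decay of Stokes flows to $\Phi$.

\begin{lemma}\label{lem:decay}
There are $\theta\in(0,1/4)$ and $\varepsilon_0\in(0,1)$, depending only on $q$, such that
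\[
\Phi(0,1)\le\varepsilon_0\quad\text{implies}\quad\Phi(0,\theta)\le\theta^{2/5}\Phi(0,1).
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/4)$ and suppose that no $\varepsilon_0$ works. Then there are suitable weak solutions $(u_k,p_k)$, with forces $f_k$ and domains $D_k=\{x_5>-a_k\}$, such that
\[
0<\lambda_k:=\Phi_k(0,1)\to0,\qquad \Phi_k(0,\theta)>\theta^{2/5}\lambda_k.
\]
By Lemma \ref{lem:energy}, $v_k=u_k/\lambda_k$ satisfies $\|v_k\|_{H^1(B_{1/2})}\le N$. Pass to a subsequence along which $a_k\to a\in[0,\infty]$, $f_k/\lambda_k\rightharpoonup g$ in $L^2(B_1)$, and $v_k\rightharpoonup v$ in $H^1(B_{1/2})$. Since $q<10/3$, Rellich's theorem gives $v_k\to v$ in $L^q(B_{1/2})$.

Let $D=\{x_5>-a\}$. The field $v$ is divergence free and vanishes a.e.\ outside $D$, so its trace on $B_{1/2}\cap\partial D$ is zero. Any divergence free $\varphi\in C_c^\infty(\Omega_{1/2})$ is supported in $D_k$ for large $k$, and then
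\[
\int\nabla v_k:\nabla\varphi\,dx-\int\frac{f_k}{\lambda_k}\cdot\varphi\,dx=\lambda_k\int v_k\otimes v_k:\nabla\varphi\,dx\longrightarrow0.
\]
Thus $v$ solves the Stokes system in $\Omega_{1/2}$ with force $g$, the pressure being supplied by de Rham's theorem. As $\|g\|_{L^2}\le1$, Lemma \ref{lem:stokes} with $s=2$ and the embedding $W^{2,2}\subset L^{10}$ give $\|v\|_{L^{10}(B_{1/4})}\le N$. By H\"older's inequality,
\[
\theta^{2/5}\le\limsup_{k\to\infty}\frac{\Phi_k(0,\theta)}{\lambda_k}\le\theta^{1-5/q}\|v\|_{L^q(B_\theta)}+\theta^{1/2}\le N\theta^{1/2}.
\]
Here $N$ depends only on $q$, so this is impossible if $\theta$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:int} and \ref{thm:bdry}]
Choose $\varepsilon=\varepsilon(q)$ so small that \eqref{small} implies $\Phi(x,1/4)\le\varepsilon_0$ for all $x\in\Omega_{3/4}$. Applying Lemma \ref{lem:decay} repeatedly to the rescaled solutions \eqref{scaling}, we get $\Phi(x,\theta^k/4)\le\theta^{2k/5}\varepsilon_0$ for all $k\ge0$. Hence $\Phi(x,r)\le Nr^{2/5}$ for $x\in\Omega_{3/4}$ and $0<r\le1/4$.

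Let $u_r(x)$ be the mean of $u$ over $B(x,r)$. For some $N_1=N_1(q)$ and all $0<r\le1/4$,
\[
|u_r|\le N_1r^{-3/5}\ \text{ in }\Omega_{3/4},\qquad \|u-u_r\|_{L^2(B_{3/4})}\le r\|\nabla u\|_{L^2(B_1)}.
\]
The first bound follows from $|u_r(x)|\le Nr^{-1}\Phi(x,r)$. The second is the average over $|h|<r$ of $\|u(\cdot+h)-u\|_{L^2(B_{3/4})}\le|h|\|\nabla u\|_{L^2(B_1)}$. By Chebyshev's inequality applied to $u-u_r$,
\[
\big|\{x\in\Omega_{3/4}:\ |u(x)|>2N_1r^{-3/5}\}\big|\le Nr^{16/5}\|\nabla u\|_{L^2(B_1)}^2 .
\]
So $u$ lies in weak $L^{16/3}(\Omega_{3/4})$, and therefore in $L^{21/4}(\Omega_{3/4})$.

Since $21/4>5$, the usual bootstrap finishes the proof. Suppose that $\nabla u\in L^\ell(\Omega_R)$ for all $R<3/4$ and some $\ell\ge2$; this is true for $\ell=2$. Define $s>1$ by
\[
\frac1s=\max\Big\{\frac1\ell+\frac4{21},\ \frac1q\Big\}.
\]
Then $u\in W^{1,s}(\Omega_R)$ and $f-u\cdot\nabla u\in L^s(\Omega_R)$, so Lemma \ref{lem:stokes} gives $u\in W^{2,s}(\Omega_R)$ for all $R<3/4$. If $s<q$, Sobolev's inequality lets us replace $1/\ell$ by $1/s-1/5=1/\ell-1/105$ and repeat. After finitely many steps $s=q$. Thus $u\in W^{2,q}(\Omega_R)\subset C^{0,2-5/q}(\overline{\Omega_R})$ for all $R<3/4$.
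\end{proof}

\section{\texorpdfstring{$\varepsilon$}{Epsilon}-regularity with smaller exponents}

To prove Theorem \ref{thm:low} we estimate the energy flux through a single sphere, on which $H^1$ embeds in $L^4$ and not merely in $L^{10/3}$. Fix $\sigma\in(2,5/2]$ and define $\Phi$ with $\sigma$ in place of $q$.

\begin{lemma}\label{lem:low}
Lemma \ref{lem:energy} holds for this $\Phi$.
\end{lemma}

\begin{proof}
Keep the notation $\lambda,X,r,d,R$, and let $1/s=1/\sigma+1/2$. Since $s>1$, \eqref{gradH} still holds. Extend $H$ to $B_1$ by even reflection. Lemma \ref{lem:stokes} with exponent $5/4$ shows that $H\in W^{1,5/4}_{\rm loc}(B_1)\subset L^{5/3}_{\rm loc}(B_1)$, so $Hu$ is locally integrable.

In \eqref{LEI}, integrate $|u|^2\Delta\psi$ by parts and let radial cutoffs $\psi$ tend to $\mathbf 1_{B_t}$. The flux of $u$ through $S_t=\partial B_t$ is zero. Hence, by Lebesgue's differentiation theorem, for a.e.\ $t\in(0,1)$ and every $c\in\bR$,
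\begin{equation}\label{flux}
2\int_{B_t}|\nabla u|^2\,dx\le\int_{S_t}\big(2|\nabla u|+|H-c|\big)|u|\,dS+N\lambda^2.
\end{equation}
By Fubini's theorem, Chebyshev's inequality and \eqref{gradH}, we can choose such a $t\in(r,r+d)$ with $u\in H^1(S_t)$, $H\in W^{1,s}(S_t)$ and
\[
\|u\|_{L^2(S_t)}\le\frac{N\lambda}{d},\qquad\|\nabla u\|_{L^2(S_t)}\le\frac{NX(R)}{d},\qquad\|\nabla H\|_{L^s(S_t)}\le\frac{NX(R)}{d^3}.
\]
This time let $\alpha=2-4/\sigma\in(0,1)$ and
\[
\frac1{m'}=\frac1s-\frac14,\qquad\frac1m=\frac34-\frac1\sigma=\frac\alpha2+\frac{1-\alpha}4 .
\]
Take for $c$ the mean of $H$ over $S_t$. The Sobolev inequalities on this four dimensional sphere, whose radius lies in $(1/2,1)$, give
\[
\|H-c\|_{L^{m'}(S_t)}\le Nd^{-3}X(R),\qquad\|u\|_{L^m(S_t)}\le Nd^{-1}\lambda^\alpha X(R)^{1-\alpha}.
\]
Now \eqref{flux} yields \eqref{sub} with $d^{-4}$ in place of $d^{-3}$. We conclude as before, using $M=\sup_{1/2\le r<1}(1-r)^{4/\alpha}X(r)$.
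\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
After Lemma \ref{lem:energy}, Section 3 uses only that the exponent in $\Phi$ lies in $(2,10/3)$. With Lemma \ref{lem:low}, the same argument therefore gives $u\in L^{21/4}(\Omega_{3/4})$ once $\varepsilon=\varepsilon(\sigma)$ is small. The final bootstrap, which uses $f\in L^q$ but no smallness, is unchanged.
\end{proof}

\end{document}
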